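\documentclass[a4paper,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,fullpage}

\newcommand\RR{\mathbb R}
\newcommand\cI{\mathcal I}
\newcommand\cO{\mathcal O}
\newcommand\cS{\mathcal S}
\DeclareMathOperator\conv{conv}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Truthful Auctions and Subdivisions of the Cube: A Direct Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Joswig, Klimm and Spitz showed that the intersection patterns of the difference sets of truthful one-player auctions are the regular subdivisions of the unit cube.
Their proof passes through the duality theorem for tropical hypersurfaces.
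We give a short proof from the definitions, in which that theorem is replaced by moving a type along a sign vector.
The argument also covers auctions that never allocate certain bundles, and it extends to boxes of types.
\end{abstract}

\maketitle

\section{Introduction}

An auction distributes $m$ items among players whose values, or \emph{types}, are hidden from the seller.
It is \emph{dominant strategy incentive compatible} (DSIC), or \emph{truthful}, if an honest report is optimal whatever the other players say.
This condition concerns one player at a time, so the basic object is a truthful auction with a single player.
Such an auction sorts the types by the bundle they receive.
The closures of these classes are the \emph{difference sets} \cite{Vohra}, and we are interested in which of them meet.

For a small example, offer two items at price $1$ each and the pair at price $c$, and let the player take a best offer.
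Write bundles as $0/1$-vectors.
If $c=2$, all four difference sets meet at the type $(1,1)$.
If $c<2$, the maximal families with a common point belong to the bundles $\{00,10,11\}$ and $\{00,01,11\}$.
If $c>2$, they belong to $\{00,10,01\}$ and $\{10,01,11\}$.
Read as vertex sets, these are the undivided square and its two triangulations.

Vidali \cite{Vidali} studied such patterns for two and three items and asked what happens in general.
Joswig, Klimm and Spitz \cite[\S3]{JKS} gave the answer: for every $m$, the patterns are the regular subdivisions of $[0,1]^m$.
Their proof describes the auction by bundle prices and identifies the difference sets with the regions of a tropical hypersurface.
It then invokes the inclusion-reversing bijection between the polyhedral complex of these regions and a regular subdivision \cite[Theorem~1.13]{ETC}.

\subsection{Our results}
We prove this characterization (Theorem~\ref{thm:main}) without appeal to any outside result.
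The idea is to work at one type at a time.
Suppose that a bundle $a$ is optimal there, possibly tied with others.
Raise the values of the items in $a$ slightly and lower all other values.
Then $a$ becomes the only optimal bundle, so the auction must allocate it.
It follows that the difference sets containing a type are exactly those of its optimal bundles.
By the definition of a regular subdivision, these bundles are the vertices of a cell.

The proof in \cite{JKS} is the only earlier one we know; our comparison refers to its arXiv version.
We need no tropical hypersurface, no polyhedral complex on the type space and no duality theorem.
The same few lines also show that tie-breaking has no effect on the difference sets, which is left implicit in \cite{JKS}.
Section~\ref{sec:box} treats restricted type spaces and is not needed for the main theorem.
We do not revisit the computer enumerations or the sensitivity bounds of \cite{JKS}.

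\subsection{Further related work}
Each ingredient of our proof has a precedent; our contribution is to show that these elementary steps suffice.
The description of truthful mechanisms by prices is the taxation principle \cite{Rochet}, \cite[Proposition~9.27]{Nisan}, whose two-line proof we include.
The description of cells by sets of optimal bundles is the demand complex of Baldwin and Klemperer \cite{BK}; see also Tran and Yu \cite[\S3]{TY}.
The perturbation is a standard tool in lower bounds for truthful scheduling \cite{NR,CKV}.
There it shows that an allocated bundle stays allocated, while we apply it to a bundle that is merely optimal.
Other geometric descriptions of truthfulness use power diagrams \cite{FK} or tropical convexity \cite{CT}.

\section{Preliminaries}

We follow the setting of \cite{JKS}.
Background on subdivisions can be found in \cite{DRS}.

\subsection{Mechanism design}
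There is one player, with a type $\theta\in\RR^m$ and value $\theta\cdot a$ for the \emph{bundle} $a\in\{0,1\}^m$.
A \emph{mechanism} consists of an allocation function $f:\RR^m\to\{0,1\}^m$ and a payment function $p:\RR^m\to\RR$.
It is DSIC if
\begin{equation}\label{eq:IC}\tag{IC}
  \theta\cdot f(\theta)-p(\theta)\ \ge\ \theta\cdot f(\theta')-p(\theta')
  \qquad\text{for all types }\theta,\theta' .
\end{equation}
We call $f$ \emph{implementable} if \eqref{eq:IC} holds for some $p$.
The \emph{difference set} $Q_a$ is the closure of $f^{-1}(a)$.

\subsection{Polyhedral geometry}
To a bundle $a$ we attach the sign vector $s_a=2a-(1,\dots,1)$.
Each coordinate in which two bundles $a$ and $b$ differ contributes $1$ to $s_a\cdot(a-b)$, and the others contribute $0$.
Hence
\begin{equation}\label{eq:sign}
  s_a\cdot(a-b)\ \ge\ 1\qquad\text{for all bundles } b\ne a .
\end{equation}
In particular, no bundle is a convex combination of other bundles.

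\begin{definition}[Regular subdivision]
Let $U\subseteq\{0,1\}^m$ be nonempty and let $\lambda:U\to\RR$.
An \emph{upper face} of $\conv\{(a,\lambda(a))\mid a\in U\}$ is the set on which a linear form with positive last coefficient attains its maximum.
The projections of the upper faces to $\RR^m$ are the nonempty \emph{cells} of the \emph{regular subdivision} $\cS(\lambda)$ of $U$.
For $U=\{0,1\}^m$ we speak of a regular subdivision of the cube.
\end{definition}

Scale such a linear form to $(\theta,1)$.
Its value at the lifted point $(a,\lambda(a))$ is
\[
  v_\theta(a)\ =\ \theta\cdot a+\lambda(a),
\]
which is the utility of type $\theta$ for buying $a$ at the price $-\lambda(a)$.
The \emph{demand set} $D(\theta)$ is the set of maximizers of $v_\theta$ on $U$.
A convex combination of lifted points maximizes the form exactly when all points with positive weight do.
So the nonempty cells are the polytopes $\conv D(\theta)$ for $\theta\in\RR^m$.
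By \eqref{eq:sign}, such a cell has vertex set $D(\theta)$ and contains no further bundle.
Therefore
\begin{equation}\label{eq:cells}
  \text{the vertex sets of the maximal cells of $\cS(\lambda)$ are the maximal demand sets,}
\end{equation}
where maximality refers to inclusion.

\section{Characterization of One-Player Mechanisms}

The intersection pattern of the difference sets is recorded as in \cite{JKS}.

\begin{definition}[Indifference complex]
The \emph{indifference complex} of an allocation function $f$ is the abstract simplicial complex
\[
  \cI(f)\ =\ \Bigl\{\cO\subseteq\{0,1\}^m \Bigm| \bigcap_{a\in\cO}Q_a\ne\emptyset\Bigr\}.
\]
Its inclusion-maximal members are its \emph{facets}.
\end{definition}

We say that $f$ \emph{follows} $\lambda:U\to\RR$ if $f(\theta)\in D(\theta)$ for every type $\theta$.
Ties may be broken in any way.

\begin{proposition}\label{prop:key}
If $f$ follows $\lambda:U\to\RR$, then $f$ has range $U$, and for all $a\in U$ and $\theta\in\RR^m$,
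\[
  \theta\in Q_a\quad\Longleftrightarrow\quad a\in D(\theta).
\]
\end{proposition}

\begin{proof}
Fix $a$ and $\theta$, and let $t>0$.
By \eqref{eq:sign}, passing from $\theta$ to $\theta+ts_a$ increases each difference $v_\theta(a)-v_\theta(b)$, for $b\in U\setminus\{a\}$, by at least $t$.
For large $t$ all these differences become positive, which forces $f(\theta+ts_a)=a$.
So $f$ has range $U$.

If $a\in D(\theta)$, the differences are nonnegative to begin with, so $f(\theta+ts_a)=a$ for every $t>0$.
Letting $t\to0$ gives $\theta\in Q_a$.

Conversely, the set $\{\theta\mid a\in D(\theta)\}$ is defined by weak linear inequalities and is thus closed.
It contains $f^{-1}(a)$, and hence $Q_a$.
\end{proof}

The theorem of Joswig, Klimm and Spitz is the case $U=\{0,1\}^m$ of the following statement.

\begin{theorem}\label{thm:main}
Let $U\subseteq\{0,1\}^m$ be nonempty.
An abstract simplicial complex equals $\cI(f)$ for some implementable $f$ with range $U$ if and only if its facets are the vertex sets of the maximal cells of a regular subdivision of $U$.
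\end{theorem}

\begin{proof}
Let $(f,p)$ be DSIC, where $f$ has range $U$.
If $f(\theta)=f(\theta')$, then \eqref{eq:IC}, applied in both directions, gives $p(\theta)=p(\theta')$.
So $p=-\lambda\circ f$ for some $\lambda:U\to\RR$, and \eqref{eq:IC} says that $f$ follows $\lambda$.
Conversely, given any $\lambda:U\to\RR$, choose an $f$ that follows it.
Then $(f,-\lambda\circ f)$ satisfies \eqref{eq:IC}, and $f$ has range $U$ by Proposition~\ref{prop:key}.

It remains to compute $\cI(f)$ when $f$ follows $\lambda$.
We have $Q_a=\emptyset$ for $a\notin U$.
So, by Proposition~\ref{prop:key}, a type $\theta$ lies in $\bigcap_{a\in\cO}Q_a$ exactly when $\cO\subseteq D(\theta)$.
Thus the facets of $\cI(f)$ are the maximal demand sets.
By \eqref{eq:cells}, these are the vertex sets of the maximal cells of $\cS(\lambda)$.
Since a complex is determined by its facets, both implications follow.
\end{proof}

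A subdivision is determined by its maximal cells, so the correspondence between complexes and subdivisions is a bijection.

\begin{remark}
The statement in \cite{JKS} does not mention the range of $f$.
Its proof assigns a finite price to each of the $2^m$ bundles, and by Proposition~\ref{prop:key} this amounts to assuming that $f$ is onto.
The assumption is needed to obtain the whole cube: a constant allocation function is implementable, and its complex is a single vertex.
Theorem~\ref{thm:main} covers all ranges.
\end{remark}

\begin{remark}
The journal version of \cite{JKS} also relates affine maximizers to subdivisions of products of simplices.
The argument above applies to these as well.
For $n$ players, let $U\subseteq\{0,1\}^{n\times m}$ consist of the matrices with exactly one $1$ per column.
These are the vertices of a product of $m$ simplices of dimension $n-1$.
An affine maximizer on $\RR^{n\times m}$ with weights $w_i>0$ and biases $\lambda:U\to\RR$ selects a matrix $A\in U$, with rows $A_i$, that maximizes $\lambda(A)+\sum_i w_i\,\theta_i\cdot A_i$.
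The substitution $\theta_i\mapsto w_i\theta_i$ is a homeomorphism, so it preserves the indifference complex.
After this substitution the allocation function follows $\lambda$.
Hence the facets of its complex are the vertex sets of the maximal cells of $\cS(\lambda)$.
\end{remark}

\section{Restricted Type Spaces}\label{sec:box}

Values are often assumed to be nonnegative or bounded.
Let $\Theta$ be a product of $m$ intervals of positive length, such as $[0,\infty)^m$ or $[0,1]^m$.
We define mechanisms and their complexes as before, with $\Theta$ in place of $\RR^m$.

\begin{proposition}\label{prop:box}
Consider the DSIC mechanisms on $\Theta$ that allocate each bundle to at least one interior type.
Their indifference complexes are exactly those in Theorem~\ref{thm:main} for $U=\{0,1\}^m$.
\end{proposition}

\begin{proof}
Given $\lambda:\{0,1\}^m\to\RR$, let $\alpha_j$ and $\beta_j$ be the least and the greatest of the \emph{marginal prices} $\lambda(b)-\lambda(b+e_j)$, where $b_j=0$ and $e_j$ is the $j$-th unit vector.
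Put $B=\prod_j[\alpha_j,\beta_j]$.

Every demand set is contained in the demand set of a type in $B$.
Indeed, if $\theta_j>\beta_j$, then all bundles in $D(\theta)$ contain item $j$.
Lowering $\theta_j$ to $\beta_j$ does not affect comparisons among bundles containing $j$, and it leaves each $b+e_j$ at least as good as $b$.
So the bundles in $D(\theta)$ stay optimal.
The case $\theta_j<\alpha_j$ is symmetric, and we treat the coordinates in turn.

Suppose that $B$ lies in the interior of $\Theta$ and that $f$ follows $\lambda$ on $\Theta$.
As before, $\theta\in Q_a$ implies $a\in D(\theta)$.
If $\theta\in B$ and $a\in D(\theta)$, then for small $t>0$ the type $\theta+ts_a$ is interior and receives $a$, so $\theta\in Q_a$.
Hence $\cI(f)$ consists of the subsets of the demand sets $D(\theta)$, $\theta\in\RR^m$, and its facets are given by \eqref{eq:cells}.
Every bundle belongs to some demand set by Proposition~\ref{prop:key}, so every bundle is allocated to an interior type.

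It remains to place $B$ in the interior, for each of the two directions.
A mechanism as in the statement follows some $\lambda$, by the price argument in the proof of Theorem~\ref{thm:main}.
Interior types $\theta$ and $\theta'$ with $f(\theta)=b$ and $f(\theta')=b+e_j$ satisfy
\[
  \theta_j\ \le\ \lambda(b)-\lambda(b+e_j)\ \le\ \theta'_j ,
\]
so $B$ is interior.
Conversely, given $\lambda$, pick an interior point $z$ of $\Theta$ and replace $\lambda(a)$ by $\delta\lambda(a)-z\cdot a$, where $\delta>0$.
The new demand set at $z+\delta\theta$ is the old one at $\theta$, so the subdivision is unchanged.
The new box $z+\delta B$ is interior for small $\delta$.
Now take any $f$ that follows the new $\lambda$, with payments $-\lambda\circ f$.
\end{proof}

\begin{example}\label{ex:boundary}
The word ``interior'' cannot be omitted.
On $[0,\infty)^2$, charge nothing and allocate both items, except that the three types $(0,0)$, $(1,0)$ and $(0,1)$ receive the bundles $00$, $10$ and $01$, respectively.
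Every type obtains its greatest possible value, so this mechanism is DSIC, and it is onto.
Its facets are $\{00,11\}$, $\{10,11\}$ and $\{01,11\}$, which do not subdivide the square.
\end{example}

\section{Conclusion}

The correspondence between truthful auctions and regular subdivisions rests on one property of bundles: each is the unique maximizer of a linear form, by \eqref{eq:sign}.
This lets a small change of type resolve any tie in favor of any of the tied bundles.
The property fails for multiple copies of items, a setting proposed in \cite{JKS}.
If zero, one or two copies of an item are offered for free, then taking one copy is optimal only at $\theta=0$, and tie-breaking decides whether its difference set is empty.
Example~\ref{ex:boundary} shows a similar effect at the boundary of the type space.

\begin{question}
Which indifference complexes occur on $[0,\infty)^m$ when some bundles are allocated only to boundary types?
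\end{question}

\begin{thebibliography}{99}

\bibitem{BK}
E.~Baldwin and P.~Klemperer, \emph{Understanding preferences: ``demand types'', and the existence of equilibrium with indivisibilities}, Econometrica \textbf{87} (2019), 867--932.

\bibitem{CKV}
G.~Christodoulou, E.~Koutsoupias, and A.~Vidali, \emph{A lower bound for scheduling mechanisms}, Algorithmica \textbf{55} (2009), 729--740.

\bibitem{CT}
R.~A. Crowell and N.~M. Tran, \emph{Tropical geometry and mechanism design}, arXiv:1606.04880.

\bibitem{DRS}
J.~A. De~Loera, J.~Rambau, and F.~Santos, \emph{Triangulations}, Springer, 2010.

\bibitem{FK}
R.~M. Frongillo and I.~A. Kash, \emph{General truthfulness characterizations via convex analysis}, arXiv:1211.3043.

\bibitem{ETC}
M.~Joswig, \emph{Essentials of tropical combinatorics}, Graduate Studies in Mathematics 219, American Mathematical Society, 2021.

\bibitem{JKS}
M.~Joswig, M.~Klimm, and S.~Spitz, \emph{The polyhedral geometry of truthful auctions}, arXiv:2211.01907 (2022).
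Journal version: Math. Program. (2025), 539--566, doi:10.1007/s10107-024-02168-y.

\bibitem{Nisan}
N.~Nisan, \emph{Introduction to mechanism design (for computer scientists)}, Algorithmic Game Theory, Cambridge University Press, 2007, Chapter~9.

\bibitem{NR}
N.~Nisan and A.~Ronen, \emph{Algorithmic mechanism design}, Games Econom. Behav. \textbf{35} (2001), 166--196.

\bibitem{Rochet}
J.-C. Rochet, \emph{The taxation principle and multi-time Hamilton--Jacobi equations}, J. Math. Econom. \textbf{14} (1985), 113--128.

\bibitem{TY}
N.~M. Tran and J.~Yu, \emph{Product-mix auctions and tropical geometry}, Math. Oper. Res. \textbf{44} (2019), 1396--1411; arXiv:1505.05737.

\bibitem{Vidali}
A.~Vidali, \emph{The geometry of truthfulness}, Internet and Network Economics (WINE 2009), Springer, 2009, 340--350.

\bibitem{Vohra}
R.~V. Vohra, \emph{Mechanism design: A linear programming approach}, Cambridge University Press, 2011.

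\end{thebibliography}

\end{document}
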